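\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calE}{\mathcal E}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[No bubble trees via a Lyapunov functional]{No bubble trees for energy-critical heat flows in low dimensions via a Lyapunov functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Kim proved that at most one bubble appears in the soliton resolution of a finite-energy $1$-equivariant harmonic map heat flow, or of an $\dot H^1$-bounded radial solution of the energy-critical nonlinear heat equation in dimension $3$, $4$ or $5$. We give a short proof that uses neither modulation analysis nor linearization around a bubble. A Lyapunov functional of Zelenyak--Matano type controls the energy dissipation weighted by a negative power of the Pohozaev function. By Gronwall's inequality, a neck between two bubbles makes this weighted dissipation too large. One argument covers both equations, all signs of the bubbles, and finite as well as infinite time.
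\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the number of bubbles that can form in the $D$-equivariant harmonic map heat flow
\begin{equation}\tag{HMHF}\label{eq:HMHF}
	v_t=v_{rr}+\frac1rv_r-\frac{D^2\sin(2v)}{2r^2}
\end{equation}
and in the radial energy-critical nonlinear heat equation
\begin{equation}\tag{NLH}\label{eq:NLH}
	u_t=u_{rr}+\frac{d-1}{r}u_r+|u|^{\frac4{d-2}}u.
\end{equation}
Here $r>0$, and solutions are always taken on their maximal interval of existence $[0,T_+)$. T.~Kim \cite{Kim} showed that this number is at most one when $D=1$ and when $d\in\{3,4,5\}$. Our purpose is to give a simpler proof of his results, which are Theorems~\ref{thm:HMHF} and~\ref{thm:NLH} below.

\subsection{The equivariant harmonic map heat flow}

A function $v$ solves \eqref{eq:HMHF} when the map
\[
	\Phi=(\sin v\cos D\theta,\ \sin v\sin D\theta,\ \cos v)
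\]
from $\bbR^2$ to $\mathbb S^2$ solves $\Phi_t=\Delta\Phi+|\nabla\Phi|^2\Phi$. We take $D=1$. The Dirichlet energy and its rate of decrease are then
\[
	E(v)=\pi\int_0^\infty\Big(v_r^2+\frac{\sin^2v}{r^2}\Big)r\,dr,
	\qquad \frac{d}{dt}E(v)=-2\pi\int_0^\infty v_t^2\,r\,dr.
\]
For $\ell,m\in\bbZ$, let $\calE_{\ell,m}$ be the class of finite-energy functions with $v(0)=\ell\pi$ and $v(\infty)=m\pi$. The flow preserves each class, and distances within a class are measured by
\[
	\|h\|_{\calE}^2=\int_0^\infty\Big(h_r^2+\frac{h^2}{r^2}\Big)r\,dr.
\]
See \cite{Struwe,JL} for the Cauchy theory. The bubbles are the harmonic maps $Q_{[\lambda]}(r)=Q(r/\lambda)$, where $Q(r)=2\arctan r$. Finite-time blow-up does occur \cite{CDY,RS}.

\begin{thm}[One-bubble resolution for \eqref{eq:HMHF}, \cite{Kim}]\label{thm:HMHF}
	Let $v$ solve \eqref{eq:HMHF} with $D=1$ and $v(0)\in\calE_{\ell,m}$.

	\emph{(Finite-time blow-up case)} Suppose $T_+<\infty$. For some $\iota\in\{\pm1\}$, some $v^*\in\calE_{0,m-\ell-\iota}$ and some positive continuous $\lambda(t)=o(\sqrt{T_+-t})$,
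	\[
		\lim_{t\to T_+}\|v(t)-\ell\pi-\iota Q_{[\lambda(t)]}-v^*\|_{\calE}=0.
	\]

	\emph{(Global case)} Suppose $T_+=\infty$. Then $|m-\ell|\le1$. If $m=\ell$, then $\|v(t)-\ell\pi\|_{\calE}\to0$. If $\iota=m-\ell\in\{\pm1\}$, then for some positive continuous $\lambda(t)=o(\sqrt t)$,
	\[
		\lim_{t\to\infty}\|v(t)-\ell\pi-\iota Q_{[\lambda(t)]}\|_{\calE}=0.
	\]

	Thus all solutions with $|m-\ell|\ge2$ blow up in finite time.
\end{thm}

\subsection{The radial energy-critical nonlinear heat equation}

Equation \eqref{eq:NLH} is locally well-posed in $\dot H^1=\dot H^1(\bbR^d)$. Its solutions are classical for $t>0$, and their energy satisfies
\[
	E(u)=\int_{\bbR^d}\Big(\frac12|\nabla u|^2-\frac{d-2}{2d}|u|^{\frac{2d}{d-2}}\Big),
	\qquad \frac{d}{dt}E(u)=-\int_{\bbR^d}u_t^2;
\]
see \cite{BC} and \cite[Lemma~2.1]{Aryan}. The bubbles are now
\[
	W_\lambda(r)=\lambda^{-\frac{d-2}2}W(r/\lambda),\qquad W(r)=\Big(1+\frac{r^2}{d(d-2)}\Big)^{-\frac{d-2}2}.
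\]

\begin{thm}[One-bubble resolution for \eqref{eq:NLH}, \cite{Kim}]\label{thm:NLH}
	Let $u\in C([0,T_+);\dot H^1)$ solve \eqref{eq:NLH} with $d\in\{3,4,5\}$ and $\sup_{t<T_+}\|u(t)\|_{\dot H^1}<\infty$.

	\emph{(Finite-time blow-up case)} Suppose $T_+<\infty$. For some $\iota\in\{\pm1\}$, some $u^*\in\dot H^1$ and some positive continuous $\lambda(t)=o(\sqrt{T_+-t})$,
	\[
		\lim_{t\to T_+}\|u(t)-\iota W_{\lambda(t)}-u^*\|_{\dot H^1}=0.
	\]

	\emph{(Global case)} Suppose $T_+=\infty$. Either $\|u(t)\|_{\dot H^1}\to0$, or for some $\iota\in\{\pm1\}$ and some positive continuous $\lambda(t)=o(\sqrt t)$,
	\[
		\lim_{t\to\infty}\|u(t)-\iota W_{\lambda(t)}\|_{\dot H^1}=0.
	\]
\end{thm}

Examples with one bubble are constructed, for instance, in \cite{Schweyer} in finite time and in \cite{dPMW3} in infinite time. As in \cite{KM,Kim}, we treat the two equations together by writing $d=2D+2$.

\subsection{Discussions on the results}

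\begin{rem}[Earlier proofs]
	For equivariant flows from a disk, finite-time bubble trees were excluded with the maximum principle by van der Hout \cite{Hout}; see Samuelian \cite{Samuelian} for general $D$. The only earlier proof of Theorems~\ref{thm:HMHF} and~\ref{thm:NLH} known to us is that of \cite{Kim}. It modulates all the scales and derives a corrected evolution law for the two smallest. This requires an expansion of the bubble interactions, an $\dot H^2$ coercivity estimate for the linearized operator, and a modified profile when $d=3$.
\end{rem}

\begin{rem}[Method and novelties]
	We keep the starting point of \cite{Kim}, which is the soliton resolution, and we too end by contradicting the sub-self-similar bound on the scales. The analysis in between is replaced by one exact identity and one ODE estimate. No scale is differentiated, and the remainder in the soliton resolution is used only through its uniform smallness.

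	The identity is an instance of the construction of Lyapunov functionals in one space variable due to Zelenyak \cite{Zelenyak} and Matano \cite{Matano}; see \cite[Section~2]{FGR} for an exposition. Pohozaev identities are a standard tool on necks \cite{DT,LW}, and lower bounds for the tension near a bubble tree go back to Topping's repulsion estimates \cite{Topping}. What appears to be new is the choice of a singular weight in the Zelenyak--Matano construction, together with the matching lower bound of Lemma~\ref{lem:neck}.
\end{rem}

\begin{rem}[Equivariance and spatial dimension]
	Our weight has an exponent $\sigma$ that must satisfy $\sigma<1$ and $D(2-\sigma)<2$. These conditions are compatible exactly when $D<2$. This agrees with the existence of infinite-time bubble trees for $D>2$ \cite{dPMW,KM} and for $D=2$ \cite{JK}.
\end{rem}

\subsection{Statements of soliton resolution}

Besides the energy identities and regularity for positive times, we quote only the following two results. They hold also in the higher dimensions and equivariance classes where bubble trees exist. Put $\tau(t)=T_+-t$ if $T_+<\infty$, and $\tau(t)=t$ if $T_+=\infty$. We call $\lambda_1,\dots,\lambda_N$ \emph{separated scales} if they are positive continuous functions on some interval $[T_0,T_+)$ and
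\begin{equation}\label{eq:scales}
	\frac{\lambda_1(t)}{\sqrt{\tau(t)}}\to0,\qquad
	\frac{\lambda_j(t)}{\lambda_{j-1}(t)}\to0\quad(2\le j\le N)
	\qquad\text{as }t\to T_+.
\end{equation}
The condition is empty for $N=0$.

\begin{prop}[Jendrej--Lawrie \cite{JL}]\label{prop:JL}
	For $v$ as in Theorem~\ref{thm:HMHF}, there are $N\ge0$, signs $\iota_j\in\{\pm1\}$, separated scales $\lambda_j$ and a function $v^*$ with
	\[
		\lim_{t\to T_+}\Big\|v(t)-\ell\pi-\sum_{j=1}^N\iota_jQ_{[\lambda_j(t)]}-v^*\Big\|_{\calE}=0.
	\]
	If $T_+<\infty$, then $N\ge1$ and $v^*\in\calE_{0,m-\ell-\sum_j\iota_j}$. If $T_+=\infty$, then $v^*=0$.
\end{prop}

\begin{prop}[Aryan {\cite[Theorem~1.1]{Aryan}}]\label{prop:Aryan}
	For $u$ as in Theorem~\ref{thm:NLH}, there are $N\ge0$, signs $\iota_j\in\{\pm1\}$, separated scales $\lambda_j$ and a radial $u^*\in\dot H^1$ with
	\[
		\lim_{t\to T_+}\Big\|u(t)-\sum_{j=1}^N\iota_jW_{\lambda_j(t)}-u^*\Big\|_{\dot H^1}=0.
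	\]
	If $T_+<\infty$, then $N\ge1$. If $T_+=\infty$, then $u^*=0$.
\end{prop}

\subsection{Strategy of the proof}

The task is to exclude $N\ge2$. In the variable $x=\log r$, both equations read $e^{2x}w_t=w_{xx}-G'(w)$. The \emph{Pohozaev function}
\[
	P=\tfrac12w_x^2-G(w)
\]
is a first integral of the stationary equation, and it vanishes on the bubbles. The energy decreases at the rate $\int w_t^2e^{2x}dx$. More generally, for every smooth $\rho>0$ there is an explicit functional that decreases at the rate $\int\rho(P)w_t^2e^{2x}dx$. We let $\rho(P)$ approach $|P|^{-\sigma}$, where $\sigma=7/10$, and cut off at the largest bubble. This controls
\[
	\calD(t)=\int_{-\infty}^{\log\lambda_1(t)-b}|P|^{-\sigma}w_t^2e^{2x}dx,
\]
where $b$ is a constant. More precisely, Proposition~\ref{prop:diss} gives
\[
	\int_{t_0}^{t_1}\calD\,dt\lesssim1+\Big(\int_{t_0}^{t_1}\lambda_1^{-2}dt\Big)^{1/2}.
\]
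On the other hand, $|w|$ has a small local minimum between the two largest bubbles, and Lemma~\ref{lem:neck} shows that this alone forces $\calD\gtrsim\lambda_1^{-2}$. Hence $\lambda_1^{-2}$ is integrable up to $T_+$, which contradicts \eqref{eq:scales}.

The following heuristic, which is not used in the proof, explains the weight. Take $d=5$, $\lambda_1=1$ and $\lambda_2=\lambda\ll1$. Then $|P|\sim\lambda^D$ in the neck, and the inner scale moves with speed $\lambda^{D-1}$. Its ordinary dissipation $\lambda^{2D-2}$ is too small to give a contradiction. The weight raises it to $\lambda^{D(2-\sigma)-2}$, which is large.

\section{Notation and preliminaries}

\subsection{Notation}

Fix a solution as in Theorem~\ref{thm:HMHF} or Theorem~\ref{thm:NLH}.

\begin{itemize}
	\item $X\lesssim Y$ means $X\le CY$. The constant may depend on the solution and on the time $t_0$ fixed in Lemma~\ref{lem:decomp}, but not on any other time or on the regularization parameter $\delta$.

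	\item We use the Emden--Fowler variable $x=\log r$. For \eqref{eq:HMHF}, let $D=1$ and
	\[
		w(t,x)=v(t,e^x),\qquad q(x)=Q(e^x),\qquad G(s)=\tfrac12\sin^2s.
	\]
	For \eqref{eq:NLH}, let $D=\frac{d-2}2\in\{\frac12,1,\frac32\}$ and
	\begin{gather*}
		w(t,x)=e^{Dx}u(t,e^x),\qquad q(x)=e^{Dx}W(e^x),\\
		G(s)=\tfrac{D^2}2s^2-\tfrac D{2D+2}|s|^{2+2/D}.
	\end{gather*}
	In both cases
	\begin{equation}\label{eq:w}
		e^{2x}w_t=w_{xx}-G'(w).
	\end{equation}
	The function $G$ is even and $C^2$, and its zeros are isolated and of order at most two. We have $q(-\infty)=0$, while $q(+\infty)$ is $\pi$ for \eqref{eq:HMHF} and $0$ for \eqref{eq:NLH}.

	\item Fix $a>0$ so small that $5a\le q(0)$ and
	\begin{equation}\label{eq:a}
		|G'(s)|\le D^2|s|,\qquad \tfrac14D^2s^2\le G(s)\le\tfrac12D^2s^2\qquad\text{for }|s|\le a.
	\end{equation}

	\item Fix $\sigma=\frac7{10}$. Since $D\le\frac32$,
	\begin{equation}\label{eq:sigma}
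		\tfrac12<\sigma<\tfrac34,\qquad D(1-\sigma)<1,\qquad D(2-\sigma)<2.
	\end{equation}
	A negative power of $0$ is $+\infty$, and $\infty\cdot0=0$.
\end{itemize}

\subsection{Preliminary estimates}

\begin{lem}[A priori bounds]\label{lem:apriori}
	There is $M<\infty$ such that, for all $t\in[0,T_+)$,
	\begin{equation}\label{eq:bounds}
		\|w(t)\|_{L^\infty(\bbR)}+\|w_x(t)\|_{L^2(\bbR)}+\big|\{x:G(w(t,x))<0\}\big|\le M.
	\end{equation}
	Moreover,
	\begin{equation}\label{eq:energy}
		\int_0^{T_+}\|e^xw_t\|_{L^2(\bbR)}^2\,dt<\infty.
	\end{equation}
	The functions $w,w_x,w_{xx},w_t,w_{tx}$ are continuous for $t>0$, and, locally uniformly in $t\in(0,T_+)$,
	\begin{equation}\label{eq:decay}
		|w_x|+|w_{xx}|+|w_t|+|w_{tx}|+|G(w)|^{1/2}=O(e^{Dx})\qquad\text{as }x\to-\infty.
	\end{equation}
\end{lem}

\begin{proof}
	For \eqref{eq:HMHF}, we have $G\ge0$, and the nonincreasing energy $\pi\int(w_x^2+\sin^2w)dx$ bounds both $\|w_x\|_{L^2}^2$ and $|\int_{\ell\pi}^{w(t,x)}|\sin s|\,ds|$. For \eqref{eq:NLH}, we have $\int(w_x^2+D^2w^2)dx=\int u_r^2r^{d-1}dr$. Thus $w(t)$ is bounded in $H^1(\bbR)$, while $G(w)<0$ only where $|w|^{2/D}>D(D+1)$. This gives \eqref{eq:bounds}. In both cases $E$ is bounded below along the solution, so the energy identity gives \eqref{eq:energy}.

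	The remaining claims express regularity at $r=0$ for $t>0$. For \eqref{eq:HMHF}, the map $\Phi$ is smooth, so $v-\ell\pi$ is smooth up to $r=0$ and vanishes there. For \eqref{eq:NLH}, the solution is classical and the nonlinearity is $C^2$. By Schauder estimates, $u,\nabla u,\nabla^2u,u_t,\nabla u_t$ are continuous on $(0,T_+)\times\bbR^d$.
\end{proof}

\section{Lyapunov analysis}

Assume, toward a contradiction, that $N\ge2$ in Proposition~\ref{prop:JL} or~\ref{prop:Aryan}, and write $x_j(t)=\log\lambda_j(t)$. Replacing $w$ by $-w$ if necessary, we take $\iota_1=1$. For \eqref{eq:HMHF}, we also add a multiple of $\pi$ to $w$ so that $\ell+\sum_{j\ge2}\iota_j=0$. The next lemma contains all that we need to know about the shape of the solution.

\begin{lem}[Location of a neck]\label{lem:decomp}
	There are $b>0$ and $t_0\in(0,T_+)$ such that the following holds for $t\in[t_0,T_+)$. With $\xi(t)=x_1(t)-b$,
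	\begin{equation}\label{eq:flank}
		a<w(t,\xi(t))<3a,\qquad w(t,x_1(t))>4a.
	\end{equation}
	Furthermore, there is a point $x_*<\xi(t)$, depending on $t$, at which $|w|\le a$ and $ww_x=0$.
\end{lem}

\begin{proof}
	In the variable $x$, the norms in Propositions~\ref{prop:JL} and~\ref{prop:Aryan} are equivalent to the $H^1(\bbR)$ norm, so the remainder tends to zero uniformly. The term $v^*(e^x)$ or $e^{Dx}u^*(e^x)$ vanishes at $x=-\infty$. It is present only if $T_+<\infty$, in which case $x_1(t)\to-\infty$. Hence \eqref{eq:scales} and our normalization give, as $t\to T_+$,
	\[
		w(t,x_1(t)+y)\to q(y)\quad\text{for each }y\le0,\qquad |w(t,x_2(t))|\to q(0).
	\]
	(For \eqref{eq:HMHF}, $w(t,x_2(t))\to-\iota_2\pi/2$ and $q(0)=\pi/2$.)

	Choose $b'>b>0$ with $q(-b)=2a$ and $q(-b')=a/2$. For $t$ close to $T_+$, we obtain \eqref{eq:flank}. Also, $|w(t,\cdot)|$ exceeds $a$ at both ends of $[x_2(t),\xi(t)]$ and is less than $a$ at the interior point $x_1(t)-b'$. Take for $x_*$ a minimum point of $w(t,\cdot)^2$ on this interval.
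\end{proof}

For $t\in[t_0,T_+)$, define
\[
	P=\tfrac12w_x^2-G(w),\qquad
	\calD(t)=\int_{-\infty}^{\xi(t)}|P|^{-\sigma}w_t^2e^{2x}dx\in[0,\infty].
\]
We compare an upper and a lower bound for $\calD$.

\begin{prop}[Weighted dissipation estimate]\label{prop:diss}
	For all $t_1\in(t_0,T_+)$,
	\begin{equation}\label{eq:diss}
		\int_{t_0}^{t_1}\calD(t)\,dt\lesssim1+\Big(\int_{t_0}^{t_1}\frac{dt}{\lambda_1(t)^2}\Big)^{1/2}.
	\end{equation}
\end{prop}

The lower bound concerns functions of $x$ alone. It is proved in Section~\ref{sec:neck}.

\begin{lem}[Cost of a neck]\label{lem:neck}
	Let $\xi\in\bbR$, and let $h\in C^2((-\infty,\xi])$ satisfy $\|h\|_{L^\infty}+\|h_x\|_{L^2}\le M$. Put
	\[
		P=\tfrac12h_x^2-G(h),\qquad S=h_{xx}-G'(h).
	\]
	Suppose that $P(x)\to0$ as $x\to-\infty$, that $|h(\xi)|\ge a$, and that $|h|\le a$ and $hh_x=0$ at some point $x_*<\xi$. Then
	\[
		\int_{-\infty}^\xi|P|^{-\sigma}S^2e^{-2x}dx\ge c\,e^{-2\xi},
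	\]
	where $c>0$ depends only on $M$, $G$ and $a$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:diss}]
	\textbf{Step 1. The Lyapunov identity.} For $\delta>0$, let
	\[
		\rho(z)=(z^2+\delta^2)^{-\sigma/2},\qquad R(z)=\int_0^z\rho(z')\,dz'.
	\]
	Then $R$ is odd and increasing, and $|R(z)|\le|z|^{1-\sigma}/(1-\sigma)$. Define
	\[
		A(s,p)=\int_0^p\rho\big(\tfrac12z^2-G(s)\big)dz,\qquad
		L(s,p)=pA(s,p)-R\big(\tfrac12p^2-G(s)\big).
	\]
	Differentiation gives $L_p=A$ and $L_s=pA_s+\rho(\frac12p^2-G(s))G'(s)$. Evaluating at $(s,p)=(w,w_x)$, we find
	\begin{align*}
		\partial_tL&=Aw_{tx}+\big(w_xA_s+\rho(P)G'(w)\big)w_t,\\
		\partial_x(Aw_t)&=Aw_{tx}+\big(w_xA_s+\rho(P)w_{xx}\big)w_t.
	\end{align*}
	By \eqref{eq:w}, it follows that
	\begin{equation}\label{eq:identity}
		\partial_tL=\partial_x(Aw_t)-\rho(P)w_t^2e^{2x}.
	\end{equation}

	\textbf{Step 2. Localization.} We cut off according to the value of $w$, so that $\lambda_1$ need not be differentiated. Fix a smooth $\phi:\bbR\to[0,1]$ with $\phi=1$ on $(-\infty,3a]$ and $\phi=0$ on $[4a,\infty)$. For $t\in[t_0,T_+)$, set
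	\[
		\chi(t,x)=\begin{cases}
			1,&x\le\xi(t),\\
			\phi(w(t,x)),&\xi(t)\le x\le x_1(t),\\
			0,&x\ge x_1(t),
		\end{cases}
		\qquad \calL(t)=\int_\bbR\chi\,L(w,w_x)\,dx.
	\]
	By \eqref{eq:flank}, $\chi$ is constant near each of the continuous curves $x=\xi(t)$ and $x=x_1(t)$. Hence $\chi$ is $C^1$. Between the curves, $(\chi_t,\chi_x)=\phi'(w)(w_t,w_x)$, and so
	\[
		\chi_tL-\chi_xAw_t=\phi'(w)(L-w_xA)w_t=-\phi'(w)R(P)w_t.
	\]
	For fixed $\delta$, \eqref{eq:decay} lets us differentiate $\calL$ under the integral sign and integrate by parts with no boundary term. Thus \eqref{eq:identity} gives
	\[
		\calL'(t)+\int_\bbR\chi\rho(P)w_t^2e^{2x}dx=-\int_{\xi(t)}^{x_1(t)}\phi'(w)R(P)w_t\,dx.
	\]
	The last integral is over an interval of length $b$, on which $e^x\ge e^{-b}\lambda_1$. Since $\sigma>\frac12$ and $w$ is bounded, $|R(P)|\lesssim1+|w_x|$. By Cauchy--Schwarz and \eqref{eq:bounds}, the right-hand side is at most $C\lambda_1^{-1}\|e^xw_t\|_{L^2}$. Integrating in time and using \eqref{eq:energy}, we get
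	\begin{equation}\label{eq:integrated}
		\int_{t_0}^{t_1}\!\!\int_{-\infty}^{\xi(t)}\rho(P)w_t^2e^{2x}dx\,dt
		\le\calL(t_0)-\calL(t_1)+C\Big(\int_{t_0}^{t_1}\lambda_1^{-2}dt\Big)^{1/2}.
	\end{equation}
	As $\delta\downarrow0$, the left-hand side increases to $\int_{t_0}^{t_1}\calD\,dt$. It remains to bound $\calL(t_0)-\calL(t_1)$ from above, uniformly in $\delta$ and $t_1$.

	\textbf{Step 3. Lower bound for $\calL(t_1)$.} Since $L_p=A$ has the sign of $p$,
	\[
		L(s,p)\ge L(s,0)=R(G(s)).
	\]
	The right-hand side is nonnegative where $G(s)\ge0$, and it is bounded for $|s|\le M$, uniformly in $\delta$. Therefore \eqref{eq:bounds} gives $\calL(t_1)\ge-C$.

	\textbf{Step 4. Upper bound for $\calL(t_0)$.} In this step $t=t_0$, and $x$ ranges over $J=(-\infty,x_1(t_0)]$. By \eqref{eq:decay},
	\[
		\int_J|R(P)|\,dx\lesssim\int_J|P|^{1-\sigma}dx<\infty.
	\]
	So it suffices to bound $\int_J|w_xA|\,dx$. We have
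	\[
		|A(s,p)|\le B(s)\coloneqq\int_0^\infty\rho\big(\tfrac12z^2-G(s)\big)dz
		\le\int_0^\infty\big|\tfrac12z^2-G(s)\big|^{-\sigma}dz\lesssim|G(s)|^{\frac12-\sigma},
	\]
	by scaling and $\frac12<\sigma<1$. The function $B$ is continuous because $\delta>0$. Since the zeros of $G$ have order at most two and $\sigma<\frac34$, the function $|G|^{1-2\sigma}$ is locally integrable. Hence $\Psi(s)=\int_0^sB^2$ is $C^1$ and is bounded on $[-M,M]$ uniformly in $\delta$. With $g=e^{-Dx/2}w_x$,
	\[
		2|w_xA|\le e^{Dx/2}+e^{-Dx/2}w_x^2B(w)^2=e^{Dx/2}+g\,\partial_x\Psi(w).
	\]
	By \eqref{eq:decay}, both $g$ and $g_x$ are $O(e^{Dx/2})$ on $J$. An integration by parts now gives
	\[
		2\int_J|w_xA|\,dx\le\int_Je^{Dx/2}dx+\big(\|g\|_{L^\infty(J)}+\|g_x\|_{L^1(J)}\big)\sup_{[-M,M]}|\Psi|\le C.
	\]
	Thus $\calL(t_0)\le C$, and \eqref{eq:diss} follows from \eqref{eq:integrated}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:HMHF} and~\ref{thm:NLH} assuming Lemma~\ref{lem:neck}]
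	Suppose $N\ge2$. By Lemmas~\ref{lem:apriori} and~\ref{lem:decomp}, we may apply Lemma~\ref{lem:neck} to $h=w(t,\cdot)$ and $\xi=\xi(t)$ for every $t\in[t_0,T_+)$. Here $S=e^{2x}w_t$, so
	\[
		\calD(t)\ge c\,e^{-2\xi(t)}\ge c\,\lambda_1(t)^{-2}.
	\]
	By Proposition~\ref{prop:diss}, the finite number $I(t_1)=\int_{t_0}^{t_1}\lambda_1^{-2}dt$ satisfies $I(t_1)\lesssim1+I(t_1)^{1/2}$. It therefore stays bounded as $t_1\to T_+$. But $\lambda_1^{-2}\gtrsim1/\tau$ by \eqref{eq:scales}, and $\int_{t_0}^{T_+}dt/\tau(t)=\infty$ whether $T_+$ is finite or infinite. This is a contradiction.

	Hence $N=1$ if $T_+<\infty$, and $N\in\{0,1\}$ if $T_+=\infty$. For a global solution of \eqref{eq:HMHF}, the remainder in Proposition~\ref{prop:JL} has finite $\calE$ norm and so vanishes at $r=\infty$. This gives $m=\ell+\sum_j\iota_j$. Propositions~\ref{prop:JL} and~\ref{prop:Aryan} now reduce to the two theorems.
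\end{proof}

\section{Proof of Lemma~\ref{lem:neck}}\label{sec:neck}

In this section, constants depend only on $M$, $G$ and $a$. We use the following form of the chain rule twice. Let $F\ge0$ be locally Lipschitz, with $|F_x|\le\alpha F+\beta F^\theta$ almost everywhere, where $\alpha\ge0$, $0<\theta<1$ and $0\le\beta\in L^1_{\rm loc}$. Then $F^{1-\theta}$ is locally absolutely continuous and
\begin{equation}\label{eq:chain}
	|(F^{1-\theta})_x|\le(1-\theta)(\alpha F^{1-\theta}+\beta).
\end{equation}
This is clear for $F+\eta$ with $\eta>0$, and its integrated form passes to the limit $\eta\to0$.

\begin{proof}[Proof of Lemma~\ref{lem:neck}]
	By translation we may take $\xi=0$. Put
	\[
		k=|P|^{-\sigma/2}|S|e^{-x},\qquad \eps=\|k\|_{L^2(-\infty,0)}.
	\]
	We must show that $\eps\gtrsim1$, so we may assume that $\eps\le1$ is smaller than a suitable constant. In particular $k$ is finite almost everywhere, and there
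	\begin{equation}\label{eq:S}
		|S|=|P|^{\sigma/2}e^xk.
	\end{equation}

	\textbf{Step 1. The Pohozaev function.} Since $P_x=h_xS$, we have $|P_x|\le|P|^{\sigma/2}|h_x|e^xk$. Apply \eqref{eq:chain} to $|P|$, integrate from $-\infty$, and use Cauchy--Schwarz:
	\begin{equation}\label{eq:P}
		|P(x)|^{2-\sigma}\le\eps^2\int_{-\infty}^xh_x(y)^2e^{2y}dy,\qquad x\le0.
	\end{equation}
	In particular $|P|\lesssim1$, and hence $h_x^2=2P+2G(h)\lesssim1$.

	\textbf{Step 2. The distance to the origin of the phase plane.} Let
	\[
		n=\min\big\{(h_x^2+D^2h^2)^{1/2},\,Da\big\},\qquad \mu=n(x_*).
	\]
	Then $n(0)=Da$. Using \eqref{eq:a} where $n<Da$, and Step~1 where $n=Da$, we get
	\begin{equation}\label{eq:n}
		|P|+h_x^2\lesssim n^2.
	\end{equation}
	Where $0<n<Da$, \eqref{eq:a} also gives
	\[
		|nn_x|=\big|h_x\big(G'(h)+D^2h+S\big)\big|\le2D^2|hh_x|+n|S|\le Dn^2+n|S|.
	\]
	Elsewhere $n_x=0$ almost everywhere. By \eqref{eq:S} and \eqref{eq:n}, we thus have $|n_x|\le Dn+Cn^\sigma e^xk$. Set $f=n^{1-\sigma}$ and $\kappa=D(1-\sigma)<1$. Then \eqref{eq:chain} gives $|f_x|\le\kappa f+Ce^xk$, and Gronwall's inequality yields
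	\begin{equation}\label{eq:gronwall}
		f(y)\le e^{\kappa|y-x_*|}f(x_*)+C\Big|\int_{x_*}^ye^{\kappa|y-z|}e^zk(z)\,dz\Big|,\qquad y\le0.
	\end{equation}

	First take $y=0$. Since $\kappa<1$, the last term is $O(\eps)$, while $f(0)=(Da)^{1-\sigma}$. As $\eps$ is small, we obtain $e^{\kappa x_*}\lesssim f(x_*)$. Next take $y\le x_*$. The last term is now at most $Ce^{\kappa(x_*-y)}e^{x_*}$, and $e^{x_*}\le e^{\kappa x_*}\lesssim f(x_*)$. Hence $f(y)\lesssim e^{\kappa(x_*-y)}f(x_*)$. In terms of $n$, these two bounds are
	\begin{equation}\label{eq:twobounds}
		e^{Dx_*}\lesssim\mu,\qquad n(y)\lesssim\mu\,e^{D(x_*-y)}\quad\text{for }y\le x_*.
	\end{equation}
	In particular, $\mu>0$.

	\textbf{Step 3. Completion of the proof.} One of $h$ and $h_x$ vanishes at $x_*$, so \eqref{eq:a} gives $|P(x_*)|\ge\mu^2/4$. Also, $h_x^2\lesssim n^2\lesssim n^{2-\sigma}$ by \eqref{eq:n}. Inserting \eqref{eq:twobounds} into \eqref{eq:P}, we obtain
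	\begin{align*}
		\mu^{2(2-\sigma)}\lesssim|P(x_*)|^{2-\sigma}
		&\lesssim\eps^2\mu^{2-\sigma}\int_{-\infty}^{x_*}e^{D(2-\sigma)(x_*-y)}e^{2y}dy\\
		&\lesssim\eps^2\mu^{2-\sigma}e^{2x_*}
		\le\eps^2\mu^{2-\sigma}e^{D(2-\sigma)x_*}
		\lesssim\eps^2\mu^{2(2-\sigma)}.
	\end{align*}
	The second line uses $D(2-\sigma)<2$ from \eqref{eq:sigma}, together with $x_*<0$. Since $\mu>0$, we conclude that $\eps\gtrsim1$.
\end{proof}

\end{document}
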